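\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Tr}{\mathrm{Trace}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\dlog}{\mathrm{dlog}\,}
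\newcommand{\ML}{\mathrm{ML}}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\KGL}{\mathrm{KGL}}
\numberwithin{equation}{section}

\begin{document}
\title[The wild trace formula]{The trace formula in the wild case and integral Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth and proper variety over a complete discretely valued field $K$ with algebraically closed residue field of characteristic $p>0$. When $X$ is wildly ramified, the Euler characteristic $s(X)$ of its motivic Serre invariant is not determined by its $\ell$-adic cohomology, or by its rational Chow motive. We prove that $s(X)$ is determined by the \emph{integral} Chow motive, for varieties with a strict normal crossings model, provided that $K$ has characteristic $p$ or that $p\geq \dim X+3$. No tameness is assumed.

In all characteristics, we express $s(X)$ as the trace of monodromy on the logarithmic Hodge cohomology of such a model. The monodromy group is the group scheme of all roots of unity, and its infinitesimal part accounts exactly for the error term in the $\ell$-adic trace formula.
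\end{abstract}
\maketitle

\section{Introduction}
Fix a complete discrete valuation ring $R$ with fraction field $K$, whose residue field $k$ is algebraically closed of characteristic $p>0$. The \emph{rational volume} of a smooth and proper $K$-variety $X$ is the integer
$$s(X)=\chi_{top}(S(X)),$$
where $S(X)$ is the motivic Serre invariant. In other words, $s(X)$ is the Euler characteristic of the special fiber of any weak N\'eron model. It plays the role of the number of rational points on $X$.

Nicaise proved that, for tame $X$, the rational volume is the trace of tame monodromy on $\ell$-adic cohomology \cite[6.3]{Ni11}. He raised the problem of finding a cohomological interpretation in the wild case, and he found a serious obstruction. An elliptic curve with additive reduction and a non-trivial torsor under it have the same Chow motive with rational coefficients, but different rational volumes \cite[7.7]{Ni11}. Subsequent work has concentrated on the error term in the $\ell$-adic formula. It was computed on a normal crossings model in \cite{Ni13}, and Smeets showed that it vanishes in the case of logarithmic good reduction \cite{Sm}.

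We will show that the obstruction lies in the choice of coefficients. We have three goals:
\begin{enumerate}
\item a trace formula for $s(X)$ which allows arbitrary wild ramification,
\item a cohomological explanation of the $\ell$-adic error term,
\item a proof that both quantities are invariants of the integral Chow motive.
\end{enumerate}
The third is the main result.

In Section \ref{sec-hodge} we attach to a strict normal crossings (snc) model $\X$ of $X$ a virtual representation $\cH(\X)$ of the $k$-group scheme $\widehat{\mu}=\varprojlim \mu_d$. The limit is taken over \emph{all} $d$, so the tame inertia group is only the \'etale quotient of $\widehat\mu$. The construction imitates Steenbrink's description of the limit Hodge structure \cite{St}. For curves, it is close to the logarithmic description of Edixhoven's jumps in \cite{EHN}. After a study of ramified base change in Section \ref{sec-base}, we prove the following in Section \ref{sec-trace}.

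\begin{thmA}
Let $X$ be a smooth and proper $K$-variety with an snc model $\X$. For every $d>0$ prime to $p$,
\begin{align*}
s(X\times_K K(d))&=\Tr(\varphi^d\,|\,\cH(\X)),\\
\Tr(\varphi^d\,|\,H(X\times_K K^t,\Q_\ell))&=\Tr(\varphi^d\,|\,\cH(\X)^{\mu_{p^\infty}}).
\end{align*}
\end{thmA}

Theorem A is a Riemann--Roch computation on the model. The next theorem shows that the representation in it is an invariant of the motive.

\begin{thmB}
Let $X$ and $X'$ be smooth and proper $K$-varieties of dimension $n$, with snc models $\X$ and $\X'$. Assume one of the following.
\begin{enumerate}
\item[(I)] $K$ has characteristic $p$, and the Chow motives of $X$ and $X'$ with coefficients in $\Fp$ are isomorphic.
\item[(II)] $K$ has characteristic zero, $p\geq n+3$, and the Chow motives of $X$ and $X'$ with coefficients in $\Z_{(p)}$ are isomorphic.
\end{enumerate}
Then $\cH(\X)=\cH(\X')$. In particular, $s(X)=s(X')$.
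\end{thmB}

In dimension zero this is a statement about modular permutation representations of the inertia group, and it follows from Conlon's theorem \cite{Co}. In higher dimension, the difficulty is that a correspondence does not send rational points to rational points, and does not act on weak N\'eron models.

The proof occupies Sections \ref{sec-imperfect} and \ref{sec-motivic}. Write $\X_s=\sum N_iE_i$. We extend scalars to $K(t)$, with the Gauss valuation of ramification index $d$, where $d$ may be divisible by $p$. This converts the wild multiplicities $N_i$ into inseparable degrees over the new residue field $k(u)$. We then pass to the boundary motive over $k(u)$. Inseparable degrees are invisible to $\ell$-adic cohomology, but they are detected by the cohomology of absolute differential forms. In this way the motive of $X$ determines the integers
$$\sum_i\gcd(N_i,d)\,\chi_{top}(E_i^o)\qquad (d>0),$$
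and these determine $\cH(\X)$. The use of weight structures to extend Hodge numbers to mixed motives in characteristic $p$ follows Annala--Pstr\k{a}gowski \cite{AP} and Annala--Satriano--Sundbo \cite{ASS}. We need a version for regular varieties that are not smooth.

Section \ref{sec-appl} contains applications, and shows that Theorem B is sharp in two respects: one cannot invert $p$, and one cannot replace $s(X)$ by $S(X)$.

Two restrictions remain. First, we assume that snc models exist. They do in dimension $n\leq 2$ \cite{CP,CJS}. For recent announcements on resolution in higher dimension, which we do not use, see \cite{PS}. Second, we do not prove Theorem B in mixed characteristic when $p\leq n+2$. That case would follow from absolute purity for motivic cohomology modulo $p$.

\subsection*{Notation}
We fix a uniformizer $\varpi$ of $R$ and a prime $\ell\neq p$. For $d$ prime to $p$ we put $K(d)=K(\varpi^{1/d})$. The union of these fields is $K^t$, and $\varphi$ is a topological generator of $G(K^t/K)$. Traces on cohomology are alternating sums. Regular varieties are assumed to be equidimensional.

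Let $X$ be a regular proper variety over the fraction field of a discrete valuation ring. An \emph{snc model} of $X$ is a regular, proper and flat model $\X$ whose special fiber $\X_s=\sum_{i\in I}N_iE_i$ has strict normal crossings. There is no condition on the $N_i$. We put
$$E=(\X_s)_{red},\qquad E_J=\bigcap_{i\in J}E_i,\qquad D_i=E_i\cap\bigcup_{j\neq i}E_j,\qquad E_i^o=E_i\setminus D_i.$$
Over $R$, the smooth locus of $\X$ is a weak N\'eron model (see the proof of \cite[7.3]{Ni11}), so that
\begin{equation}\label{eq-s}
s(X)=\sum_{N_i=1}\chi_{top}(E_i^o).
\end{equation}
We write $M(X)$ for the contravariant Chow motive, and $\LL$ for the Lefschetz motive.

\section{Hodge cohomology of the special fiber}\label{sec-hodge}
\subsection{Chern numbers and logarithmic forms}
In this subsection, $F$ is either $k$ or the rational function field $k(u)$, and $\rho\in\{0,1\}$ is its transcendence degree over $k$. Degrees and coherent Euler characteristics are taken over $F$.

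\begin{lemma}\label{RR}
Let $Y$ be a proper $F$-scheme of dimension $m$. Let $V$ be a vector bundle of rank $m+1$ on $Y$, and let $G$ be a coherent sheaf with associated $m$-cycle $[G]$. Then, in $\Z[y]$,
$$\sum_j\chi(Y,G\otimes\Lambda^jV)(-y)^j\equiv (-1)^m\deg(c_m(V)\cap[G])\cdot(1-y)\mod (1-y)^2.$$
\end{lemma}
\begin{proof}
Let $x_0,\ldots,x_m$ be the Chern roots of $V$. By Riemann--Roch \cite[18.3]{Fu}, the left hand side is the degree of
$$\prod_{l=0}^m\big((1-e^{x_l})+(1-y)e^{x_l}\big)\cap\tau(G),$$
where $\tau(G)$ is $[G]$ plus terms of lower dimension. Expand the product in powers of $1-y$. The constant term has codimension at least $m+1$. The coefficient of $1-y$ is $(-1)^mc_m(V)$, up to terms of codimension at least $m+1$.
\end{proof}

A regular $F$-variety $Y$ of dimension $m$ need not be smooth over $F$. It is, however, essentially smooth over the perfect field $k$. Hence $\Omega^1_{Y/k}$ is locally free of rank $m+\rho$.

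\begin{definition}
If $Y$ is a regular proper $F$-variety of dimension $m$, and $D$ is a reduced snc divisor on $Y$, we put
$$c(Y,D)=(-1)^m\deg c_m(\Omega^1_{Y/k}(\log D)),\qquad c(Y)=c(Y,\emptyset).$$
\end{definition}
For instance, $c(\Spec F')=[F':F]$ for every finite extension $F'$ of $F$, separable or not.

\begin{lemma}\label{inclexcl}
Let $D_J$ denote the intersections of the components of $D$, with $D_\emptyset=Y$. Then
$$c(Y,D)=\sum_J(-1)^{|J|}c(D_J).$$
If $F=k$, then $c(Y,D)=\chi_{top}(Y\setminus D)$.
\end{lemma}
\begin{proof}
Let $\delta_l$ be the classes of the components of $D$. By the residue sequence, the total Chern class of $\Omega^1_{Y/k}(\log D)$ is
$$c_\bullet(\Omega^1_{Y/k})\prod_l\frac{1}{1-\delta_l}=\sum_Jc_\bullet(\Omega^1_{Y/k})\prod_{l\in J}\frac{\delta_l}{1-\delta_l}.$$
By the conormal sequence, the term with index $J$ is the push-forward of $c_\bullet(\Omega^1_{D_J/k})$. This proves the first formula. The second follows from the Gauss--Bonnet formula for the smooth and proper $k$-varieties $D_J$.
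\end{proof}

Now let $\X$ be an snc model of relative dimension $n$ over a discrete valuation ring with residue field $F$. We give it the log structure defined by $E$, and we put
$$\Omega_E=\Omega^1_{\X/\Z}(\log)\otimes\cO_E,$$
where the first factor is the sheaf of absolute logarithmic differentials \cite[1.7]{Ka89}.

\begin{lemma}\label{logforms}
The sheaf $\Omega_E$ is locally free of rank $n+1+\rho$, and there are exact sequences
$$0\to\Omega^1_{E_i/k}(\log D_i)\to\Omega_E|_{E_i}\to\cO_{E_i}\to 0.$$
In particular, $(-1)^n\deg c_n(\Omega_E|_{E_i})=c(E_i,D_i)$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_r$ be local equations for the components of $E$, with $x_1$ defining $E_i$. Since $dx_1=x_1\dlog x_1$, the restriction $\Omega_E|_{E_i}$ is the sheaf of logarithmic differentials of $E_i$ with its induced log structure. These can be taken over $k$, because $k$ is perfect. The log structure has a chart $\N^r\to\cO_{E_i}$ given by $(0,x_2,\ldots,x_r)$. So, locally,
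$$\Omega_E|_{E_i}=\Omega^1_{E_i/k}(\log D_i)\oplus\cO_{E_i}\,\dlog x_1.$$
The projection to the second factor does not depend on the equations, and this gives the exact sequence. The coherent sheaf $\Omega_E$ has constant fiber dimension on the reduced scheme $E$, so it is locally free.
\end{proof}

\subsection{The monodromy representation}
A representation of $\widehat\mu$ is the same thing as a $\Q/\Z$-graded vector space. The representation ring of $\widehat\mu$ is therefore $\Z[\Q/\Z]$. The regular representation of $\mu_N$ has class
$$\Reg_N=\sum_{a\in\frac1N\Z/\Z}[a].$$
Taking invariants under $\mu_{p^\infty}=\varprojlim\mu_{p^r}$ keeps the terms $[a]$ with $a$ of order prime to $p$. For every integer $d$ we define the character
$$\Tr(\varphi^d\,|\,\cdot):\Z[\Q/\Z]\to\mathbb{C},\qquad [a]\mapsto\exp(2\pi\sqrt{-1}\,da).$$
On representations of the \'etale quotient of $\widehat\mu$, this is the Brauer character at the $d$-th power of a generator.

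Let $\X$ be an snc model over $R$, of relative dimension $n$. For $a\in\Q$ and small $\epsilon>0$, put
$$L_a=\cO_\X(\lfloor a\X_s\rfloor)/\cO_\X(\lfloor(a-\epsilon)\X_s\rfloor).$$
This is a line bundle on the reduced union of the $E_i$ with $aN_i\in\Z$. Multiplication by $\varpi$ identifies $L_{a+1}$ with $L_a$. For $j\geq0$, consider the complex
$$C^j=\big[\cO_E\to\Omega_E\to\cdots\to\Lambda^j\Omega_E\big]$$
in degrees $-j,\ldots,0$, whose differential is the exterior product with $\dlog\varpi$. If all the $N_i$ are prime to $p$, then $\dlog\varpi$ vanishes nowhere, and $C^j$ is a resolution of the sheaf of relative logarithmic $j$-forms on $E$.

\begin{definition}[Limit Hodge cohomology]
We put $H^{j,q}_a(\X)=\mathbb{H}^q(E,C^j\otimes L_a)$ and
$$\cH(\X)=\sum_{a\in\Q/\Z}\ \sum_{j=0}^n\ \sum_{q\in\Z}(-1)^{j+q}\dim H^{j,q}_a(\X)\cdot[a]\ \in\Z[\Q/\Z].$$
\end{definition}

\begin{prop}\label{compute}
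We have $\cH(\X)=\sum_{i\in I}\chi_{top}(E_i^o)\,\Reg_{N_i}$.
\end{prop}
\begin{proof}
By the definition of $C^j$,
$$\sum_{j\geq0}\chi(E,C^j\otimes L_a)(-y)^j=\frac1{1-y}\sum_{j=0}^{n+1}\chi(E,\Lambda^j\Omega_E\otimes L_a)(-y)^j.$$
Lemma \ref{RR} shows that this is a polynomial of degree at most $n$. By Lemmas \ref{RR}, \ref{inclexcl} and \ref{logforms}, its value at $y=1$ is the sum of the $\chi_{top}(E_i^o)$ with $aN_i\in\Z$. This value is the coefficient of $[a]$ in $\cH(\X)$.
\end{proof}

\section{Ramified base change}\label{sec-base}
\begin{definition}[Gauss extension]
For any integer $d>0$, put
$$T_d=\Spec R[t,u,u^{-1}]/(t^d-u\varpi).$$
We denote by $R\langle d\rangle$ the local ring of $T_d$ at the generic point of the divisor $t=0$.
\end{definition}
This is a discrete valuation ring with uniformizer $t$, residue field $k(u)$ and fraction field $K\langle d\rangle=K(t)$. It serves as a substitute for a tame extension of degree $d$ when $p$ divides $d$. Such extensions are familiar from logarithmic ramification theory \cite{Sa}.

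\begin{prop}\label{basechange}
Let $X$ be a regular proper $K$-variety with an snc model $\X$. Let $K'$ be either $K\langle d\rangle$ with $d$ arbitrary, or $K(d)$ with $d$ prime to $p$. Let $F$ be its residue field, and put $g_i=\gcd(N_i,d)$. Then $X\times_KK'$ has an snc model $\X'$, with a morphism to $\X$, whose components $E'_l$ have the following properties.
\begin{enumerate}
\item The components which dominate $E_i\times_kF$ have multiplicity $N_i/g_i$, and the sum of $c(E'_l,D'_l)$ over these components is $g_i\,\chi_{top}(E_i^o)$.
\item Every component which dominates none of the $E_i\times_kF$ has $c(E'_l,D'_l)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
In the first case let $T=T_d$. In the second let $T$ be the closed subscheme $u=1$ of $T_d$. Give $T$ the log structure defined by $t$.

The morphism $T_d\to\Spec R$ is the base change of the toric morphism attached to $\N\to\N\oplus\Z$, $1\mapsto(d,-1)$. On groups, this map is injective with torsion-free cokernel. So $T_d$ is log smooth over $R$ \cite[3.5]{Ka89}, and its relative logarithmic differentials are free on $\dlog t$. In the second case, $T$ is log \'etale over $R$.

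The fine and saturated fiber product of $\X$ and $T$ over $R$ is thus log smooth over $\X$. Hence it is log regular, and in particular normal \cite[8.2, 4.1]{Ka94}. It is the normalization of $\X\times_RT$. A regular subdivision of its fan gives a proper log \'etale modification which is regular with snc boundary \cite[10.4]{Ka94}. This modification is an isomorphism where the log structure has rank at most one. We define $\X'$ by localizing it at the generic point of the divisor $t=0$ of $T$.

Let $f:E'\to E$ be the induced map. We have a right exact sequence
$$f^*\Omega_E\to\Omega_{E'}\to\cO_{E'}^{\,\rho}\to0.$$
By the ranks in Lemma \ref{logforms}, it is exact on the left as well. So $c_n(\Omega_{E'})=f^*c_n(\Omega_E)$, where $n=\dim X$. The projection formula for $E'_l\to E\times_kF$ now gives (2). It also shows that
$$c(E'_l,D'_l)=\deg(E'_l/E_i\times_kF)\cdot\chi_{top}(E_i^o)$$
if $E'_l$ dominates $E_i\times_kF$.

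It remains to compute degrees and multiplicities. Let $\cO$ be the local ring of $\X$ at the generic point of $E_i$. Write $\varpi=vx^{N_i}$, with $x$ a uniformizer of $\cO$ and $v$ a unit. Put $N_i=g_iN'$ and $d=g_id'$, and choose integers with $\alpha N'+\beta d'=1$. The formulas
$$t=z^{N'}w^\beta,\qquad u=w^{g_i}/v$$
make the regular ring
$$\cO[w,w^{-1},z]/(z^{d'}-xw^\alpha)$$
into a finite algebra over $\cO\otimes_R\cO(T_d)$. The two rings agree after inverting $x$, because $w=t^{d'}x^{-N'}$ and $z=t^\alpha x^\beta$. So we have found the normalization. Its reduced special fiber is given by $z=0$. It has multiplicity $N'$, and it is the cover $w^{g_i}=uv$, of total degree $g_i$. The same computation, with the additional relation $u=1$, treats $K(d)$.
\end{proof}

\section{The trace formula}\label{sec-trace}
In this section, $X$ is a smooth and proper $K$-variety with an snc model $\X$.

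\begin{theorem}[Wild trace formula]\label{trace}
For every $d>0$ prime to $p$,
$$s(X\times_KK(d))=\Tr(\varphi^d\,|\,\cH(\X)).$$
\end{theorem}
\begin{proof}
By Proposition \ref{basechange} and \eqref{eq-s}, the left hand side is $\sum_{N_i|d}N_i\,\chi_{top}(E_i^o)$. The trace of $\varphi^d$ on $\Reg_N$ is $N$ if $N$ divides $d$, and zero otherwise. Now apply Proposition \ref{compute}.
\end{proof}

\begin{prop}[The error term]\label{error}
For every $d>0$ prime to $p$,
$$\Tr(\varphi^d\,|\,H(X\times_KK^t,\Q_\ell))=\Tr(\varphi^d\,|\,\cH(\X)^{\mu_{p^\infty}}).$$
Hence the error term $e(X)=\Tr(\varphi\,|\,H(X\times_KK^t,\Q_\ell))-s(X)$ is minus the trace of $\varphi$ on the part of $\cH(\X)$ where $\mu_{p^\infty}$ acts non-trivially.
\end{prop}
\begin{proof}
Let $N_i'$ be the prime-to-$p$ part of $N_i$. The tame A'Campo formula \cite[\S2]{Ni13} states that the left hand side equals $\sum_{N'_i|d}N_i'\,\chi_{top}(E_i^o)$. The invariants of $\mu_{p^\infty}$ in $\Reg_{N_i}$ are $\Reg_{N'_i}$, so the result follows from Proposition \ref{compute}.
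\end{proof}
This proves Theorem A.

\begin{example}
For $X=\Spec K(\varpi^{1/p})$, the representation is $\Reg_p$. Its trace is $0$, the number of rational points. Its invariant part has trace $1$, which is the value given by $\ell$-adic cohomology in \cite[\S6]{Ni11}.
\end{example}

\section{The Hodge polynomial over an imperfect field}\label{sec-imperfect}
From now on, $F=k(u)$.

\subsection{Motives of regular varieties}
Let $\bA$ be an oriented motivic $E_\infty$-ring spectrum over $\Z$ or over a prime field. For a Noetherian scheme $S$ of finite dimension over this base, let $D_\bA(S)$ be the homotopy category of modules over the pull-back of $\bA$ to $S$. These categories are idempotent complete, and they have the six operations, localization triangles and continuity \cite{Ay,CD}. We put $M\{m\}=M(m)[2m]$, and $h(Y)=f_*\one$ for a proper morphism $f:Y\to S$. We denote by $H\Lambda$ the motivic cohomology spectrum with coefficients in $\Lambda=\Z_{(p)}$ or $\Fp$.

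\begin{lemma}\label{homs}
Let $Y$ and $Z$ be proper varieties over a field $\kappa$, and put $W=Y\times_\kappa Z$. Assume that $Y$ and $Z$ are smooth, or that $\kappa=F$ and $Y$ and $Z$ are regular. Put
$$G=\Hom_{D_\bA(\kappa)}(h(Y),h(Z)\{m\}[r]).$$
\begin{enumerate}
\item The group $G$ vanishes if $\bA^{2b+r,b}(\kappa(\xi))=0$ for every point $\xi$ of $W$, where $b=\dim Y+m-\mathrm{codim}_W\xi$.
\item If $\bA=H\Lambda$, then $G=0$ for $r>0$, and $G=CH^{\dim Y+m}(W)\otimes\Lambda$ for $r=0$. Composition of morphisms is composition of correspondences.
\end{enumerate}
\end{lemma}
In the regular case, composition of correspondences is meant in the sense of Corti and Hanamura \cite{CH}, over small open subschemes of $\Spec k[u]$.
\begin{proof}
We treat the regular case. The smooth case is the same without spreading out, and is well known. Extend $Y$ and $Z$ to proper schemes $Y_S$ and $Z_S$ over a dense open $S\subset\Spec k[u]$. After shrinking $S$ they are regular, hence smooth over $k$. Put $W_S=Y_S\times_SZ_S$, and let $q:W_S\to Z_S$ be the projection. Adjunction, proper base change, and purity for the smooth morphism $Y_S\times_kZ_S\to Z_S$ give
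\begin{align*}
\Hom(h(Y_S),h(Z_S)\{m\}[r])&=\Hom(\one,q^!\one\{m\}[r])\\
&=\bA^{2c+r,c}_{W_S}(Y_S\times_kZ_S),
\end{align*}
with $c=\dim Y_S+m$. By continuity, $G$ is the limit of these groups over $S$. Since $W_S$ has codimension one in $Y_S\times_kZ_S$, the coniveau spectral sequence gives (1).

Motivic cohomology with supports of a smooth variety is given by the higher Chow groups of the support \cite{Vo}. This gives the groups in (2). In terms of cohomology with supports, the composite of $\alpha$ and $\beta$ is $pr_{13*}(pr_{12}^*\alpha\cdot pr_{23}^*\beta)$, which is the formula of Corti and Hanamura. This description of the composite is a formal consequence of the six operations. It is written out in \cite{Jin} for rational coefficients, by an argument that does not involve the coefficient ring.
\end{proof}

In particular, Chow motives over $K$ with coefficients in $\Lambda$ embed in $D_{H\Lambda}(K)$, with $M(X)\otimes\LL^a$ corresponding to $h(X)\{-a\}$.

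\begin{definition}[Level]
An object has level at most $\nu$ if it is a finite direct sum of objects $h(Y)\{-a\}$, with $Y$ as in Lemma \ref{homs}, $a\geq0$ and $a+\dim Y\leq\nu$.
\end{definition}

\subsection{The Adams summand}
In mixed characteristic, we will replace motivic cohomology by a spectrum for which absolute purity is known. Assume in this subsection that $p$ is odd.

The motivic Adams summand $\ML$ is an oriented $E_\infty$-ring spectrum over $\Z$, and it satisfies \cite{NSO}
$$\KGL_{(p)}\cong\bigoplus_{a=0}^{p-2}\ML\{a\},\qquad \ML\{p-1\}\cong\ML.$$
Over a prime field, let $\ml$ be its effective cover. The slices of $\KGL$ are the spectra $H\Z\{a\}$, and the unit induces an isomorphism on zero slices \cite{Le}. It follows that the slices of $\ML$ are the $H\Z_{(p)}\{a\}$ with $a$ divisible by $p-1$. We obtain morphisms of $E_\infty$-rings $\ML\leftarrow\ml\to H\Z_{(p)}$ \cite{GRSO}, and a triangle
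\begin{equation}\label{eq-v}
\ml\{p-1\}\xrightarrow{\ v\ }\ml\to H\Z_{(p)},
\end{equation}
with $\ML=\ml[v^{-1}]$. For a field $\kappa$ we have $\ml^{a,b}(\kappa)=0$ if $a>b>0$. Indeed, this group is a summand of the $p$-localization of $\pi_{2b-a}$ of the $b$-th stage of the homotopy coniveau tower of the $K$-theory of $\kappa$, and that stage is $b$-connective \cite{Le}.

\begin{lemma}\label{adams}
Let $P$ and $Q$ be objects of $D_{\ml}(\kappa)$ of level at most $p-2$. For $r\geq0$, extension of scalars gives bijections
$$\Hom_{\ML}(P,Q[r])\leftarrow\Hom_{\ml}(P,Q[r])\to\Hom_{H\Z_{(p)}}(P,Q[r]).$$
\end{lemma}
\begin{proof}
We may take $P=h(Y)\{-a\}$ and $Q=h(Z)\{-a'\}$. Apply Lemma \ref{homs}(1) to $\Hom(P,Q\{m\}[r])$. The weights that occur are
$$b=\dim Y+a-a'+m-\mathrm{codim}_W\xi,$$
and they satisfy $|b-m|\leq p-2$.

If $m\leq-(p-1)$, then $b<0$, so the group for $H\Z_{(p)}$ vanishes for all $r$. By \eqref{eq-v}, all the transition maps in the direct limit which computes $\Hom_{\ML}(P,Q[r])$ are bijective. This gives the first bijection.

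If $m=p-1$, then $b>0$, so the group for $\ml$ vanishes for all $r\geq0$. By \eqref{eq-v}, this gives the second bijection.
\end{proof}

\subsection{The Hodge polynomial}
We will work in one of the following two settings:
\begin{enumerate}
\item[(I)] $K$ has characteristic $p$, $\bA=H\Fp$, $\Lambda=\Fp$ and $\nu=\infty$;
\item[(II)] $K$ has characteristic zero, $p$ is odd, $\bA=\ML$, $\Lambda=\Z_{(p)}$ and $\nu=p-2$.
\end{enumerate}
Let $\cD$ be the thick subcategory of $D_\bA(F)$ generated by the objects of level at most $\nu$.

\begin{prop}\label{hodgepol}
There exists a group morphism $\Hdg:K_0(\cD)\to\Z[y]$ such that
$$\Hdg(h(Y)\{-a\})=y^a\sum_j\chi(Y,\Omega^j_{Y/k})(-y)^j$$
whenever $Y$ is regular and proper over $F$, $a\geq0$ and $a+\dim Y\leq\nu$. Moreover,
\begin{equation}\label{eq-first}
\Hdg(h(Y)\{-a\})\equiv c(Y)(1-y)\mod(1-y)^2.
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal{P}$ be the category of direct summands of objects of level at most $\nu$. By Lemmas \ref{homs} and \ref{adams}, we have $\Hom(P,Q[r])=0$ for $P,Q$ in $\mathcal{P}$ and $r>0$. Bondarko's theorem \cite[4.3.2, 5.2.2, 5.3.1]{Bo} then states that $K_0(\cD)$ is the Grothendieck group of the additive category $\mathcal{P}$. So it suffices to construct a suitable additive functor on $\mathcal{P}$. By the same lemmas, morphisms between the generators of $\mathcal{P}$ are correspondences with coefficients in $\Lambda$.

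We use the following theorem of Chatzistamatiou and R\"ulling \cite[3.1.8 and \S3.2]{CR}. Let $f:Y_S\to S$ and $g:Z_S\to S$ be proper, with $Y_S$ and $Z_S$ smooth over the perfect field $k$. A Chow class of codimension $\dim Y_S+m$ on $Y_S\times_kZ_S$, with supports in $Y_S\times_SZ_S$, induces $\cO_S$-linear maps
$$R^qf_*\Omega^j_{Y_S/k}\to R^{q+m}g_*\Omega^{j+m}_{Z_S/k},$$
and this is compatible with identities and composition.

We pass to the generic point of $S\subset\Spec k[u]$. As $F$ has characteristic $p$, the action is $\Lambda$-linear. We obtain an additive functor from $\mathcal{P}$ to finite dimensional bigraded $F$-vector spaces. It sends $h(Y)\{-a\}$ to the space whose part of bidegree $(j,q)$ is $H^{q-a}(Y,\Omega^{j-a}_{Y/k})$. Define $\Hdg$ by composing with
$$V\mapsto\sum_{j,q}(-1)^{j+q}\dim_F(V^{j,q})\,y^j.$$
The congruence \eqref{eq-first} is Lemma \ref{RR}, since $\Omega^1_{Y/k}$ has rank $\dim Y+1$.
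\end{proof}

\begin{definition}
For $M$ in $\cD$, we denote by $\omega(M)\in\Z$ the coefficient of $(1-y)^2$ in the expansion of $\Hdg(M)$ in powers of $1-y$.
\end{definition}

\section{Motivic invariance}\label{sec-motivic}
We remain in setting (I) or (II). In both, \emph{absolute purity} holds: for a closed immersion $\iota$ of codimension $c$ between regular $R$-schemes of the kind considered here,
\begin{equation}\label{eq-purity}
\iota^!\one\cong\one\{-c\}.
\end{equation}
In (I) the schemes are defined over $\Fp$, and this is a consequence of Popescu's theorem \cite[Appendix C]{DFJK}. In (II) it follows from absolute purity for $\KGL$ \cite[13.6.3]{CD}, because $\ML$ is a summand of $\KGL_{(p)}$.

\begin{definition}[Boundary motive]
For $d>0$, let $i$ and $j$ be the inclusions of the closed and generic points of $\Spec R\langle d\rangle$. We define an exact functor
$$\partial_d:D_\bA(K)\to D_\bA(F),\qquad M\mapsto i^*j_*(M_{K\langle d\rangle}).$$
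\end{definition}
No model enters this definition. The description of $i^*j_*$ by strata in the next proof is a motivic form of a construction of Bloch, Gillet and Soul\'e \cite{BGS}.

\begin{prop}\label{key}
Let $X$ be a regular proper $K$-variety of dimension $n$ with an snc model $\X$. Let $m\geq0$ be such that $m+n+1\leq\nu$. Then, for every $d>0$, the object $\partial_d(h(X)\{-m\})$ lies in $\cD$, and
$$\omega\big(\partial_d(h(X)\{-m\})\big)=\sum_{i\in I}\gcd(N_i,d)\,\chi_{top}(E_i^o).$$
\end{prop}
\begin{proof}
Let $\X'$ be the model over $R\langle d\rangle$ from Proposition \ref{basechange}. Let $i'$ and $j'$ be the inclusions of $E'$ and of the generic fiber in $\X'$, and let $f:E'\to\Spec F$ be the structural morphism. Proper base change gives $\partial_d(h(X))=f_*i'^*j'_*\one$. By localization, we have a triangle
$$f_*i'^!\one\to f_*\one\to\partial_d(h(X)).$$
Apply the Mayer--Vietoris triangles for the closed cover of $E'$ by its components, both for restriction and for sections with supports. They exhibit $f_*\one$ as an iterated extension of the objects $h(E'_J)[1-|J|]$, for $J\neq\emptyset$. By \eqref{eq-purity}, they exhibit $f_*i'^!\one$ as an iterated extension of the objects $h(E'_J)\{-|J|\}[|J|-1]$.

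The strata $E'_J$ are regular and proper over $F$, of dimension $n+1-|J|$. After twisting by $\{-m\}$, all these objects are shifts of objects of level at most $m+n+1$. So $\partial_d(h(X)\{-m\})$ lies in $\cD$, and its Hodge polynomial is
$$y^m\sum_{J\neq\emptyset}(-1)^{|J|-1}(1-y^{|J|})\,\Hdg(h(E'_J)).$$
By \eqref{eq-first}, the coefficient of $(1-y)^2$ is
$$\sum_{J\neq\emptyset}(-1)^{|J|-1}|J|\,c(E'_J)=\sum_l\sum_{J\ni l}(-1)^{|J|-1}c(E'_J)=\sum_lc(E'_l,D'_l),$$
where the last equality is Lemma \ref{inclexcl}. Proposition \ref{basechange} evaluates this sum.
\end{proof}

\begin{lemma}\label{gcd}
Let $(x_N)_{N>0}$ be integers, almost all zero. If $\sum_Nx_N\gcd(N,d)=0$ for all $d>0$, then all $x_N$ vanish.
\end{lemma}
\begin{proof}
We have
$$\sum_Nx_N\gcd(N,d)=\sum_{m|d}\#(\Z/m)^\times\sum_{m|N}x_N.$$
By induction on $m$, we get $\sum_{m|N}x_N=0$ for all $m$. If some $x_N$ were non-zero, the largest such index $m$ would give a contradiction.
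\end{proof}

\begin{theorem}[Motivic invariance]\label{main}
Let $(X_\alpha)$ and $(X'_\beta)$ be finite families of smooth and proper $K$-varieties, with snc models $\X_\alpha$ and $\X'_\beta$. Let $m_\alpha$ and $m'_\beta$ be non-negative integers. In setting (II), assume that all the numbers $m_\alpha+\dim X_\alpha$ and $m'_\beta+\dim X'_\beta$ are at most $p-3$. If
$$\bigoplus_\alpha M(X_\alpha)\otimes\LL^{m_\alpha}\cong\bigoplus_\beta M(X'_\beta)\otimes\LL^{m'_\beta}$$
as Chow motives with coefficients in $\Lambda$, then
$$\sum_\alpha\cH(\X_\alpha)=\sum_\beta\cH(\X'_\beta).$$
In particular, $\sum_\alpha s(X_\alpha)=\sum_\beta s(X'_\beta)$ and $\sum_\alpha e(X_\alpha)=\sum_\beta e(X'_\beta)$.
\end{theorem}
\begin{proof}
By Lemma \ref{homs}, and by Lemma \ref{adams} in setting (II), we have an isomorphism
$$\bigoplus_\alpha h(X_\alpha)\{-m_\alpha\}\cong\bigoplus_\beta h(X'_\beta)\{-m'_\beta\}$$
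in $D_\bA(K)$. Using Proposition \ref{compute}, write
$$\sum_\alpha\cH(\X_\alpha)-\sum_\beta\cH(\X'_\beta)=\sum_Nx_N\Reg_N,$$
where $x_N$ is the signed sum of the $\chi_{top}(E_i^o)$ over all components of multiplicity $N$. Apply $\omega\circ\partial_d$ to the isomorphism. Proposition \ref{key} gives $\sum_Nx_N\gcd(N,d)=0$ for all $d$, so all $x_N$ vanish by Lemma \ref{gcd}. The last assertions follow from Theorem \ref{trace} and Proposition \ref{error}.
\end{proof}

Theorem B is the case of one summand on each side.

\begin{remark}
In setting (I), the characteristic of $K$ was used only for \eqref{eq-purity}. If absolute purity holds for $H\Fp$ in mixed characteristic, the same proof gives Theorem \ref{main} for all $K$, with coefficients in $\Fp$ and no bound on the dimension.
\end{remark}

\section{Applications and examples}\label{sec-appl}
\subsection{Rational points}
In low dimension, no hypothesis on models is needed.
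\begin{cor}
Assume that $K$ has characteristic $p$, or that $p\geq5$. Let $X$ and $X'$ be smooth and proper $K$-varieties of dimension at most $2$, with isomorphic integral Chow motives. Then $s(X)=s(X')$ and $e(X)=e(X')$. If $s(X')\neq0$, then $X$ has a rational point.
\end{cor}
\begin{proof}
Regular proper models exist by \cite{CP}, and their special fibers can be made snc by \cite{CJS}. Apply Theorem \ref{main}, and note that $s(X)=0$ if $X(K)$ is empty.
\end{proof}

\begin{cor}
Let $X$ be a smooth and proper $K$-variety of dimension $n$ with an snc model. Assume that $K$ has characteristic $p$, or that $p\geq n+3$. Suppose that
$$M(X)\cong\bigoplus_{m=0}^nM(Z_m)\otimes\LL^m$$
with coefficients in $\Lambda$, where the $Z_m$ are finite \'etale $K$-schemes, possibly wildly ramified. Then $s(X)=\sum_m\#Z_m(K)$. In particular, $X$ has a rational point as soon as one of the $Z_m$ has one.
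\end{cor}
\begin{proof}
The normalization of $R$ in $Z_m$ is an snc model, and $s(Z_m)=\#Z_m(K)$.
\end{proof}

\subsection{Curves of genus one}
The torsors studied in \cite[\S7]{Ni11} mark the limits of Theorem B.
\begin{prop}
\begin{enumerate}
\item The Chow motive with coefficients in $\Z[1/p]$ does not determine $s(X)$.
\item The Chow motive with coefficients in $\Z_{(p)}$ does not determine $S(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X$ be a torsor of order $m$ under an elliptic curve $B$. There is a finite flat morphism $f:X\to B$ which is a torsor under $B[m]$. We have $f_*f^*=m^2$. The correspondence $f^*f_*$ is the pull-back of the divisor $B[m]$ under the difference map $X\times_KX\to B$. This divisor is linearly equivalent to $m^2[0]$, so $f^*f_*=m^2$. Hence $M(X)\cong M(B)$ as soon as $m$ is invertible.

For (1), let $B$ have additive reduction. Then $s(B)\neq0$, and $H^1(K,B)$ is a non-zero $p$-group \cite[7.5, 7.7, 7.8]{Ni11}. A non-trivial torsor has $s(X)=0$.

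For (2), let $B$ have good reduction, so that $S(B)\neq0$ \cite[7.5]{Ni11}. Since $B(K)$ is $\ell$-divisible and $B[\ell]$ is constant, we have $H^1(K,B)[\ell]=H^1(K,B[\ell])\neq0$. A torsor of order $\ell$ has $S(X)=0$.
\end{proof}

\subsection{The Grothendieck ring in characteristic $p$}
Proposition \ref{key} applies to regular varieties that are not smooth. This bears on the question, raised in \cite[\S2.6]{Ni11}, whether a purely inseparable point can have class $1$ in the Grothendieck ring. Our answer is conditional on resolution, as is the related result of \cite{ASS} on universal homeomorphisms over perfect fields.

\begin{cor}
Let $K=k((\varpi))$. Assume that every integral $K$-variety is birational to a regular proper variety with an snc model. Then there is a unique group morphism
$$K_0(Var_K)\to\Z[\Q/\Z]$$
which sends $[X]$ to $\cH(\X)$ whenever $\X$ is an snc model of $X$. In particular, $[\Spec L]\neq1$ for every non-trivial finite purely inseparable extension $L$ of $K$.
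\end{cor}
\begin{proof}
By induction on the dimension, the classes of varieties with an snc model generate $K_0(Var_K)$. The same induction, with localization triangles and Proposition \ref{key}, shows that $\partial_d(f_!\one)$ lies in $\cD$ for every variety $f:Z\to\Spec K$. So $Z\mapsto\omega(\partial_d(f_!\one))$ defines a group morphism on $K_0(Var_K)$, for each $d$. By Proposition \ref{key} and Lemma \ref{gcd}, every linear relation among the generators is satisfied by the $\cH(\X)$. Finally, $[\Spec L]$ is sent to $\Reg_{[L:K]}\neq\Reg_1$.
\end{proof}

\end{document}
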